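\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newtheorem{q}[thr]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thr]{Definition}
\newtheorem{examp}[thr]{Example}
\newtheorem*{rem}{Remark}

\let\le\leqslant
\let\ge\geqslant
\newcommand{\pw}{\mathrm{pw}}
\newcommand{\fc}{\chi_c^{\bullet}}
\newcommand{\fl}{\chi_{\ell}^{\bullet}}

\title{A short proof of the pathwidth bound\\ for fractional list packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \emph{fractional packing} of a list-assignment is a random proper colouring
in which the colour of each vertex is uniform on its list. Cambie and Cames van
Batenburg proved that lists of size pathwidth plus one always admit such a
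packing, even for correspondence colouring. We give a short, self-contained
proof by a random greedy algorithm. The earlier neighbours of a vertex take
turns to cross out one colour from its list, each turn removes a uniformly
random remaining colour, and the vertex receives a survivor. The same rule
shows that the fractional list and correspondence packing numbers of a strongly
chordal graph equal its clique number.
\end{abstract}

\section{Introduction}

The simplest way to colour a graph is to visit its vertices in some order and
give each one a colour that its earlier neighbours have not used. If each
vertex has fewer than $k$ earlier neighbours, then $k$ colours suffice. This
remains true for \emph{list colouring}~\cite{ERT80,Viz76}, where each vertex
has its own list of $k$ colours, and for \emph{correspondence
colouring}~\cite{DP18}, where each edge also specifies a matching of forbidden
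pairs of colours.

A single colouring may disregard all preferences of the vertices. To measure
how many preferences can be met, Dvo\v{r}\'ak, Norin and Postle~\cite{DNP19}
introduced \emph{flexibility}, which leads one to look for a random proper
colouring in which every vertex receives each of its colours with probability
at least $\epsilon$. For lists of size $k$, the best conceivable value is
$\epsilon=1/k$. The least $k$ for which this can always be achieved is the
\emph{fractional list packing number} $\fl(G)$ of Cambie, Cames van Batenburg,
Davies and Kang~\cite{CCDK24}. Its correspondence version is denoted $\fc(G)$.
Writing $\omega(G)$ for the clique number, we have
\[
\omega(G)\le\fl(G)\le\fc(G).
\]
See~\cite{CCZ26} for recent work on these parameters and their integral
counterparts.

For fractional packing, having few earlier neighbours is no longer enough.
There are $d$-degenerate graphs with $\fl\ge d+2$~\cite{CCDK24}, and there is a
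chordal graph with $\omega=4$ and $\fc\ge5$~\cite[App.~B]{CC24}. In this note
we show that along a path decomposition the greedy algorithm does succeed,
provided that it sometimes discards a colour which it could have used.

\section{Main results}

Building on an argument of Bradshaw, Masa\v{r}\'{\i}k and Stacho~\cite{BMS22}
for list colourings of graphs of treewidth two, Cambie and Cames van Batenburg
proved:

\begin{thr}[{\cite[Thm.~2.3]{CC24}}]\label{thm:pw}
Every graph $G$ satisfies $\fc(G)\le\pw(G)+1$.
\end{thr}

Complete graphs show that the bound is sharp. The proof in~\cite{CC24}, which
is the only one we know of, completes $G$ to an edge-maximal graph of pathwidth
$p=\pw(G)$, constructs $(p+1)!$ colourings of a first clique, and extends them
one vertex at a time. Most of the work is in the
extension~\cite[Lem.~5.3]{CC24}. There, an inner induction with a three-part
hypothesis builds a multiset of colourings on each member of a chain of
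subcliques. Each step glues two multisets along a common restriction, and then
verifies the multiplicities and both restrictions of the result.

Our main contribution is a simpler proof of Theorem~\ref{thm:pw}. We replace
the gluing construction and its inner induction by a direct rule for colouring
the new vertex. Its whole analysis is the fact that, when uniformly random
elements are deleted from a set one by one, a random survivor is uniform. As
there is only one random colouring, there are no restrictions to reconcile. The
rule works for bags of any size up to the list size, including the empty bag,
so the completion of $G$ and the treatment of a first clique disappear as well.
The proof uses no external results.

We keep three ideas from~\cite[Sec.~5]{CC24}: balanced sets, ordering the
vertices by the time at which they leave the decomposition, and completing a
partial matching to a perfect one. Shrinking sets of candidate colours can also
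be seen in the worked example there. Letting a uniformly coloured vertex delete
a uniform colour from a neighbouring list is the idea behind the maximum degree
bound in~\cite[Lem.~20]{CCDK24}.

Combining the rule with a structure theorem of Tran and Tsujie~\cite{TT23}, we
also obtain the following extension, which appears to be new.

\begin{thr}\label{thm:sc}
Every strongly chordal graph $G$ satisfies $\fl(G)=\fc(G)=\omega(G)$.
\end{thr}

For interval graphs this is a restatement of Theorem~\ref{thm:pw}, but strongly
chordal graphs of a given clique number $\omega\ge2$ can have arbitrarily large
pathwidth.

\medskip
\noindent\textbf{Outline}\\
Section~\ref{sec:def} fixes the terminology, and Section~\ref{sec:pw} contains
the entire proof of Theorem~\ref{thm:pw}. Theorem~\ref{thm:sc} is deduced in
Section~\ref{sec:sc}.

\section{Definitions and notation}\label{sec:def}

All graphs are finite and simple. We write $(k)_i=k(k-1)\cdots(k-i+1)$, with
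$(k)_0=1$.

\begin{defi}
A \emph{path decomposition} of $G$ is a sequence of vertex sets, called
\emph{bags}, such that every edge lies in some bag and the bags containing any
given vertex form a nonempty consecutive block. The \emph{pathwidth} $\pw(G)$
is the least $p$ for which $G$ has a path decomposition with all bags of size
at most $p+1$.
\end{defi}

This standard definition is equivalent to the one by $p$-caterpillars used
in~\cite{CC24}, whose active sets are the bags. We may assume that the first
and last bags are empty and that consecutive bags differ in exactly one vertex:
to pass from a bag $B$ to the next bag $B'$, first remove the vertices of
$B\setminus B'$ one at a time, and then add those of $B'\setminus B$. Thus each
vertex \emph{enters} once and \emph{leaves} once, and no two of these events
are simultaneous.

\begin{defi}
A \emph{$k$-fold correspondence-cover} of $G$ consists of pairwise disjoint
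\emph{lists} $L(v)$ of $k$ \emph{colours}, one list for each vertex $v$,
together with a matching between $L(u)$ and $L(v)$ for each edge $uv$. The
matchings need not be perfect. Two colours \emph{conflict} if they are matched.
A \emph{colouring} $c$ of a set $U\subseteq V(G)$ chooses $c(u)\in L(u)$ for
every $u\in U$, so that no two chosen colours conflict.
\end{defi}

\begin{defi}
A \emph{fractional packing} of a cover is a random colouring $c$ of $V(G)$ such
that $c(v)$ is uniform on $L(v)$ for every $v$. The \emph{fractional
correspondence packing number} $\fc(G)$ is the least $k$ for which every
$k$-fold correspondence-cover of $G$ has one. For $\fl(G)$ we consider only the
covers obtained from ordinary lists by matching the copies of equal colours.
\end{defi}

\section{The bound in terms of pathwidth}\label{sec:pw}

Throughout this section, fix a $k$-fold correspondence-cover of a graph $G$.

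As a warm-up, suppose that $k\ge2$ and that $v$ has a single coloured neighbour
$a$, whose colour is uniform. Extend the matching between $L(a)$ and $L(v)$ to
a bijection, cross out the partner of $c(a)$, and give $v$ a uniformly random
remaining colour. The crossed-out colour is uniform on $L(v)$, and hence so is
$c(v)$. A second neighbour can repeat this step on the $k-1$ remaining colours
if its own colour, given $c(a)$, is uniform on $k-1$ possibilities. This
suggests the following notion, taken from~\cite{CC24}.

\begin{defi}
Let $c$ be a random colouring of $U$. A set $A\subseteq U$ of size $i\le k$ is
\emph{balanced} if the restriction $c|_A$ is uniformly distributed on a set of
exactly $(k)_i$ colourings.
\end{defi}

The empty set is balanced, and $\{v\}$ is balanced exactly when $c(v)$ is
uniform on $L(v)$. More generally, if $A$ is balanced of size $i<k$ and
$u\in U\setminus A$, then, since $(k)_{i+1}/(k)_i=k-i$,
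\begin{equation}\label{eq:bal}
A\cup\{u\}\text{ is balanced}
\iff
\text{given $c|_A$, the colour $c(u)$ is uniform on $k-i$ colours.}
\end{equation}
These $k-i$ colours may depend on $c|_A$. We only ever condition on values of
positive probability.

\begin{lem}\label{lem:cross}
Let $c$ be a random colouring of $U$ and let $v\notin U$. Let $a_1,\dots,a_m$,
with $0\le m<k$, be distinct vertices of $U$ that include all neighbours of $v$
in $U$. Suppose that $A_i:=\{a_1,\dots,a_i\}$ is balanced for all
$0\le i\le m$. Then $c$ extends to a random colouring of $U\cup\{v\}$ in which
$A_i\cup\{v\}$ is balanced for all $0\le i\le m$.
\end{lem}

\begin{proof}
Starting from $T_0=L(v)$, we let $a_1,\dots,a_m$ cross out one colour each.
Round $i$ will leave a set $T_i$ of $k-i$ colours, determined by $c|_{A_i}$.

In round $i$, condition on $c|_{A_{i-1}}$. By~\eqref{eq:bal}, the colour
$c(a_i)$ is uniform on a set $S_i$ of size $k-i+1=|T_{i-1}|$. The conflicts
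between $S_i$ and $T_{i-1}$ form a (possibly empty) matching. Extend it to a
bijection $f_i\colon S_i\to T_{i-1}$, chosen as a function of $c|_{A_{i-1}}$
alone, and put
\[
T_i:=T_{i-1}\setminus\{f_i(c(a_i))\}.
\]
After round $m$, use fresh randomness to choose $c(v)$ uniformly from the
nonempty set $T_m$. This gives a colouring, because any colour of $T_{i-1}$
that conflicts with $c(a_i)$ is crossed out in round $i$.

Given $c|_{A_{j-1}}$, round $j$ crosses out a uniformly random element of
$T_{j-1}$, since $f_j$ is a bijection. Therefore, given $c|_{A_i}$, each of the
$k-i$ colours in $T_i$ becomes $c(v)$ with probability
\begin{equation}\label{eq:survive}
\Biggl(\,\prod_{j=i+1}^{m}\frac{k-j}{k-j+1}\Biggr)\cdot\frac1{k-m}
=\frac1{k-i}.
\end{equation}
By~\eqref{eq:bal}, the set $A_i\cup\{v\}$ is balanced.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pw}]
Let $k\ge\pw(G)+1$. Move along a path decomposition with bags of size at most
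$k$, colouring each vertex when it enters. List the current bag as
$a_1,\dots,a_m$ in decreasing order of leaving time. We maintain that every
initial segment $A_i=\{a_1,\dots,a_i\}$ is balanced. This holds at the start,
when the bag is empty.

When a vertex leaves, it is $a_m$, so the property persists. When a vertex $v$
enters, we have $m<k$, and all coloured neighbours of $v$ are among
$a_1,\dots,a_m$, since they have yet to share a bag with $v$. Colour $v$ by
Lemma~\ref{lem:cross}. Each initial segment of the new bag has the form $A_i$
or $A_i\cup\{v\}$, and so is balanced. Moreover, $A_0\cup\{v\}=\{v\}$ is
balanced, so $c(v)$ is uniform on $L(v)$. Colours are never changed, so we end
with a fractional packing.
\end{proof}

\begin{examp}\label{ex:three}
Let $k=3$ and $m=2$, identify each list with $\mathbb Z_3$, and let
$(c(a_1),c(a_2))$ be uniform on the six pairs of distinct colours. Suppose that
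the conflicts at $v$ forbid $c(v)=c(a_1)$ and $c(v)=c(a_2)+1$. If $c(a_1)=0$,
then $S_2=T_1=\{1,2\}$. The one conflict between these sets forces $f_2(1)=2$,
and hence $f_2(2)=1$. So when $c(a_2)=2$ we cross out the colour $1$, although
it conflicts with neither neighbour. By cyclic symmetry, we always obtain
$c(v)=c(a_2)$. Thus $\{v\}$ and $\{a_1,v\}$ are balanced while $\{a_2,v\}$ is
not, which shows why the order of the bag matters.
\end{examp}

\begin{rem}
The proof in~\cite{CC24} gives a packing that is uniform on $k!$ colourings,
where $k=\pw(G)+1$. Ours can do so too. The $j$th departure precedes the
$(j+k)$th entrance. Postpone it until just before that entrance, or until the
end if there is no such entrance. This is still a path decomposition, and the
$j$th vertex to enter now has $m=\min(j-1,k-1)$. So the first $k$ vertices have
$k,k-1,\dots,1$ options, and all later colours are forced.
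\end{rem}

\begin{rem}
Given the order of entrances and departures, one colouring can be sampled in
$O(k^2|V(G)|)$ operations, without listing $k!$ colourings. It suffices to store
$S_i$ with each vertex $a_i$ of the bag. A round then takes $O(k)$ operations,
if we define $f_i$ by pairing the unmatched colours in increasing order. When
$v$ is inserted after the first $j$ vertices, the sets $S_1,\dots,S_j$ stay the
same, $v$ stores $T_j$, and each $S_i$ with $i>j$ loses the element
$f_i^{-1}(c(v))$. Indeed, by~\eqref{eq:survive}, the possible values of
$(c(a_i),c(v))$ given $c|_{A_{i-1}}$ are exactly the pairs
$(x,y)\in S_i\times T_{i-1}$ with $y\ne f_i(x)$.
\end{rem}

\section{An extension to strongly chordal graphs}\label{sec:sc}

We now turn to Theorem~\ref{thm:sc}. For $n\ge3$, an \emph{$n$-sun} consists of
a clique $\{u_1,\dots,u_n\}$ and further vertices $w_1,\dots,w_n$, where $w_i$
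is adjacent to $u_i$ and $u_{i+1}$ only (indices modulo $n$). A graph is
\emph{strongly chordal} if it has no induced cycle of length at least four and
no induced sun. Tran and Tsujie showed that such a graph has an
\emph{MAT-perfect elimination ordering}, which means the following.

\begin{thr}[{\cite[Thm.~2.10, Prop.~4.3 and Thm.~5.5]{TT23}}]\label{thm:TT}
Every strongly chordal graph $G$ has a vertex ordering and a labelling
$\lambda\colon E(G)\to\{1,2,\dots\}$ such that the earlier neighbours of each
vertex $v$ form a clique and can be listed as $a_1,\dots,a_m$ with
\begin{enumerate}[(i)]
\item $\lambda(a_iv)=i$ for all $1\le i\le m$, and
\item $\lambda(a_ia_j)<j$ for all $1\le i<j\le m$.
\end{enumerate}
\end{thr}

\begin{proof}[Proof of Theorem~\ref{thm:sc}]
It suffices to find a fractional packing of any $k$-fold cover with
$k=\omega(G)$. In the notation of Theorem~\ref{thm:TT}, each vertex $v$ has
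$m<k$ earlier neighbours. Write $A_i(v)=\{a_1,\dots,a_i\}$ for $0\le i\le m$.
We colour the vertices in order, using Lemma~\ref{lem:cross} to make all the
sets $A_i(v)\cup\{v\}$ balanced.

We need only check that $A_i(v)$ is already balanced when $v$ is reached. Let
$i\ge1$ and let $u$ be the latest vertex of $A_i(v)$ in the vertex ordering.
By~(ii), the other $i-1$ vertices of $A_i(v)$ are earlier neighbours of $u$,
joined to it by edges with labels at most $i-1$. By~(i) applied to $u$, they
form the set $A_{i-1}(u)$. Hence $A_i(v)=A_{i-1}(u)\cup\{u\}$, which became
balanced when $u$ was coloured.
\end{proof}

\section{Concluding questions}

The graph in~\cite[App.~B]{CC24} shows that Theorem~\ref{thm:sc} fails for
$\fc$ on chordal graphs. Example~\ref{ex:three} indicates where our argument
stops: different branches of a tree decomposition may need incompatible orders
on the same bag. In particular, the argument does not settle whether $\fc$ is
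at most the treewidth plus two, as asked in~\cite[Question~7.2]{CC24}.

For Cartesian products, it is shown in~\cite[Sec.~4]{CC24} that
$\fc(G_1\square G_2)\le\fc(G_1)+\mathrm{td}(G_2)-1$, where $\mathrm{td}$ denotes
treedepth. A positive answer to the following question would generalise both
this bound and Theorem~\ref{thm:pw}.

\begin{q}
Is $\fc(G_1\square G_2)\le\fc(G_1)+\pw(G_2)$ for all graphs $G_1$ and $G_2$?
\end{q}

\end{document}
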